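\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\bb}{\mathrm{BB}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Residue-type indices and codimension one foliations}
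\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Baum-Bott, total variation and total polar excess indices decide whether a germ of plane foliation is of second type and whether it is a generalized curve. We extend this criterion to codimension one foliations in every dimension. A single two-dimensional section suffices, provided that no saddle-node lies on a dicritical divisor. This proviso is empty on surfaces and for non-dicritical foliations. The proof rests on a conservation law for the indices. An example built on a Hilbert modular surface shows that the proviso cannot be deleted.
\end{abstract}
\maketitle

\section{Introduction}

Extending a theorem of M. Brunella \cite{Br}, A. Fern\'andez-P\'erez and R. Mol \cite{FM} obtained the following criterion:

\begin{theorem*}
A germ of holomorphic foliation at $(\C^2,0)$ is of second type if and only if $\bb=\var+\Delta$. It is a generalized curve if and only if $\bb=\var$.
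\end{theorem*}

Here $\bb$ is the Baum-Bott index, while $\var$ and $\Delta$ are the total variation and polar excess indices, computed on a balanced divisor of separatrices \cite{Ge,GM}. A \emph{generalized curve} has no saddle-nodes in its reduction of singularities \cite{CLS}. A foliation \emph{of second type} may have some, but their weak separatrices must lie outside the exceptional divisor \cite{MS}. An earlier converse to Brunella's theorem is due to Cavalier and Lehmann \cite{CL}. More recently, the indices were expressed through the intersection matrix of the reduction, first for generalized curves \cite{FFMR} and then for all germs \cite{FFM}. These results are two-dimensional.

Both families have counterparts in higher dimension. We mention the generalized surfaces of \cite{FSM}, the complex hyperbolic foliations of \cite{CRS}, the generalized hypersurfaces studied in \cite{CC}, and the second type foliations at $(\C^3,0)$ of \cite{CM}. They are defined either by a reduction of singularities in dimension three or by a condition on \emph{all} maps from the plane. Our purpose is to recognize such foliations by the indices of \emph{one} map.

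Let $\F$ be a codimension one foliation, given locally by an integrable $1$-form $\omega$ on a complex manifold $X$ of dimension $n\geq 2$. A \emph{test map} is a germ $\psi:(\C^2,0)\to X$ with $\psi^*\omega\not\equiv0$. It is a \emph{section} if $\psi^*\omega$ has at most an isolated zero. For a section $\sigma$ we write $\bb(\sigma)$, $\var(\sigma)$ and $\Delta(\sigma)$ for the indices of $\sigma^*\F$. As in \cite{CRS}, $\F$ is \emph{complex hyperbolic} if $\psi^*\F$ is a generalized curve for every test map $\psi$. Likewise, we say that $\F$ is \emph{of second type} if every $\psi^*\F$ is of second type. (The notion in \cite{CM} is a variant, which takes into account the divisor over the whole singular set.) A germ has a property when some representative has it.

From dimension three on, a curve of saddle-nodes may cross a non-invariant exceptional divisor. We call this a \emph{dicritical saddle-node}, and we call it \emph{tangent} when the weak separatrix inside that divisor is contracted to a point. Definition \ref{def-dsn} gives a formulation which needs no blow-ups. There are no dicritical saddle-nodes when $n=2$ or when $\F$ is non-dicritical (Lemma \ref{lem-vacuous}). Our main result is:

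\begin{maintheorem}\label{thmI}
Let $\F$ be a germ of codimension one foliation at $(\C^n,p)$, $n\geq2$, and let $\sigma$ be any section centered at $p$.
\begin{enumerate}[\rm(a)]
\item Suppose that $\F$ has no tangent dicritical saddle-nodes. Then $\F$ is of second type if and only if
\[\bb(\sigma)=\var(\sigma)+\Delta(\sigma).\]
\item $\F$ is complex hyperbolic if and only if it has no dicritical saddle-nodes and
\[\bb(\sigma)=\var(\sigma).\]
\end{enumerate}
\end{maintheorem}

For $n=2$ and $\sigma$ the identity, this contains the theorem of \cite{FM}, dicritical case included. In higher dimension it derives from a quantitative statement. The Baum-Bott indices are known to define a cycle of codimension two \cite{BB,BP}. The total variation and polar excess do the same, although they are defined by means of separatrices that may diverge. Below, $Z$ runs over the codimension two components of $\sing(\F)$ and $(\sigma\cdot Z)$ is the local intersection number.

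\begin{maintheorem}\label{thmII}
Let $\F$ be a codimension one foliation on a complex manifold. Suppose either that $\F$ has no tangent dicritical saddle-nodes and $\I=\var+\Delta$, or that $\F$ has no dicritical saddle-nodes and $\I$ is $\var$ or $\Delta$. Then $\I$ takes one and the same value $\I_Z$ on all sections transversal to $Z$ at smooth points of $\sing(\F)$. Moreover, every section $\sigma$ satisfies
\[\I(\sigma)=\sum_Z(\sigma\cdot Z)\,\I_Z.\]
\end{maintheorem}

One would like to delete the conditions on dicritical saddle-nodes, perhaps at the price of testing a transversal section to each $Z$ as well. This is impossible:

\begin{maintheorem}\label{thmIII}
There is a foliation on $\C^3$, defined by a polynomial $1$-form, which is complex hyperbolic on $\C^3\setminus\{0\}$, whose restriction to a generic section through the origin is a generalized curve, and which is not of second type.
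\end{maintheorem}

Products with $\C^{n-3}$ give examples in every dimension $n\geq3$. The condition in Theorem \ref{thmI}(b) is necessary and sufficient. We do not claim that the hypothesis of Theorem \ref{thmI}(a) is necessary, only that it cannot be omitted.

The proofs use the two-dimensional formulas of \cite{FM} and Cano's reduction theorem \cite{Ca}. The latter is applied only to one-parameter families of test maps, so no reduction in dimension $n$ is needed. Intersection numbers and normal connections on the invariant surfaces of such a reduction are also used by Corr\^ea and Seade \cite{CS}, in their work on the rationality of Baum-Bott residues.

Section \ref{s-basic} contains the definitions, and Section \ref{s-plane} rewrites the plane formulas in the form we need. In Section \ref{s-cycles} we introduce two cycles supported on the saddle-nodes of a threefold and compute their intersections with exceptional divisors. Theorems \ref{thmI} and \ref{thmII} are proved in Section \ref{s-proof}. Section \ref{s-global} gives a global consequence, and Section \ref{s-examples} proves Theorem \ref{thmIII}.

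\section{Basic definitions and notation}\label{s-basic}

Foliations are holomorphic and of codimension one. A local generator $\omega$ has zero set $\sing(\F)$ of codimension at least two. If $\phi^*\omega\not\equiv0$, then $\phi^*\F$ is the foliation obtained by dividing $\phi^*\omega$ by the common factor of its coefficients.

\subsection{Saddle-nodes}
A saddle-node is formally given by $y(1+\lambda x^k)dx+x^{k+1}dy$, with $k\geq1$. Its separatrices $\{x=0\}$ and $\{y=0\}$ are \emph{strong} and \emph{weak}, respectively, and $k+1$ is its Milnor number. Reductions of singularities need not be minimal. We use two standard facts.

\begin{enumerate}[(F1)]
\item The blow-up of a saddle-node has exactly one saddle-node. It has the same $k$, and its weak separatrix is the transform of the original one. The blow-up of a regular point or of a non-degenerate reduced singularity has none.
\item A saddle-node has no non-constant formal meromorphic first integral. Hence any closed meromorphic form defining it has a pole of order $k+1$ on the strong separatrix. It follows that a germ with a meromorphic first integral is a generalized curve, and so is a germ defined by $\sum\lambda_i\,df_i/f_i+dh$ with $f_i$ and $h$ holomorphic.
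\end{enumerate}

\subsection{Test maps}
The existence of sections goes back to \cite{MM}. We need the following version, in which $X$ is an open subset of $\C^n$.

\begin{lemma}\label{lem-generic}
\begin{enumerate}[\rm(a)]
\item Almost every polynomial map $g:\C^2\to\C^n$ of degree at most two with $g(0)=p$ is a section at $p$.
\item Let $\psi$ be a test map. For almost every affine map $g:\C^2\to\C^n$, the germ $\Phi(u,t)=\psi(u)+tg(u)$ is such that the zero set of $\Phi^*\omega$ has dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of $1$-jets $(q,A)\in X\times\mathrm{Hom}(\C^2,\C^n)$ with $\omega_q\circ A=0$ has codimension at least two. In (a), the map $(u,g)\mapsto j^1g(u)$ is a submersion for $u\neq0$. In (b), the map $(u,t,g)\mapsto j^1(\psi+tg)(u)$ is a submersion for $t\neq0$. By Sard's theorem, for almost every $g$, the zeros in the regions $u\neq 0$ and $t\neq0$, respectively, have codimension at least two. In (b), the zeros in $\{t=0\}$ lie in a curve because $\psi^*\omega\not\equiv0$.
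\end{proof}

\subsection{Dicritical saddle-nodes}
A foliation is \emph{dicritical} if there is a test map $\psi(x,z)$ with $\psi^*\F=\{dx=0\}$ and such that $\omega$ pulls back to zero on $\{z=0\}$; see \cite{CMR}. In dimension two this is the usual notion. In particular, regular points and reduced singularities are non-dicritical.

\begin{definition}\label{def-dsn}
A \emph{dicritical saddle-node} of $\F$ is a germ $\Psi:(\C^3,0)\to X$ such that, in coordinates $(x,y,z)$:
\begin{enumerate}[(i)]
\item $\Psi^*\omega=h\,\eta$, where $h\not\equiv0$ and $\eta$ is a $1$-form in $x,y$ defining a saddle-node;
\item the restriction $\Psi_0$ of $\Psi$ to $\{z=0\}$ satisfies $\Psi_0^*\omega\equiv0$.
\end{enumerate}
It is \emph{tangent} if the weak separatrix of $\eta$ converges and $\Psi_0$ is constant on it.
\end{definition}

\begin{lemma}\label{lem-vacuous}
If $\F$ is complex hyperbolic, or non-dicritical, or if $n=2$, then $\F$ has no dicritical saddle-nodes.
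\end{lemma}

\begin{proof}
Let $\Psi$ be a dicritical saddle-node. Its restriction to a generic plane $z=ax+by$ shows that $\F$ is not complex hyperbolic. Its restriction to a generic plane $y=cx$ shows that $\F$ is dicritical.

Suppose that $n=2$, and let $\rho$ be a reduction of $\F$ at $\Psi(0)$. The meromorphic map $\rho^{-1}\circ\Psi$ is holomorphic at a general point of $\{z=0\}$. Its restriction $\beta$ to $\{z=0\}$ has rank at most one, by (ii). If $\beta$ were tangent to $\rho^*\F$, a plane through that general point and parallel to the $z$-axis would show that $\rho^*\F$ is dicritical, which it is not. Hence $\beta$ has rank one and its fibers are leaves of $\eta$. This gives a meromorphic first integral for $\eta$, contrary to (F2).
\end{proof}

\subsection{Reduction in dimension three}\label{ss-cano}

\begin{theorem}[Cano \cite{Ca}]\label{thm-cano}
Consider a foliation and a normal crossings divisor, not necessarily invariant, on a germ of smooth threefold along a compact analytic set. There is a finite sequence of blow-ups, with smooth invariant centers having normal crossings with the successive total transforms of the divisor, after which the foliation has normal crossings with the total transform and has only simple singularities adapted to it.
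\end{theorem}

We spell out what this means at a singular point (see also \cite[\S2.2]{CM}). There are $d\in\{2,3\}$ and formal coordinates in which the foliation is generated by
\[x_1\cdots x_d\sum_{i=1}^d b_i\frac{dx_i}{x_i}.\]
The invariant components of the divisor through the point are among the \emph{branches} $\{x_i=0\}$, $i\leq d$, and they number at least $d-1$. If $d=3$, no other component passes through the point. If $d=2$, the foliation is analytically a cylinder over a reduced plane singularity, and at most one non-invariant component passes through the point, transversally to the axis. Either all the $b_i$ are units, or $\sum b_i\,dx_i/x_i$ is one of
\begin{align}
&\frac{dx_1}{x_1}+\varphi(x_1)\frac{dx_2}{x_2},\tag{B0}\\
&\frac{dx_1}{x_1}+\varphi(x_1)\Big(\lambda_2\frac{dx_2}{x_2}+\lambda_3\frac{dx_3}{x_3}\Big),&&\lambda_2\lambda_3\neq0,\tag{B1}\\
&p_1\frac{dx_1}{x_1}+p_2\frac{dx_2}{x_2}+\varphi(x_1^{p_1}x_2^{p_2})\Big(\lambda_2\frac{dx_2}{x_2}+\lambda_3\frac{dx_3}{x_3}\Big),&&\lambda_3\neq0.\tag{B2}
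\end{align}
Here $p_1,p_2$ are positive integers and $\varphi$ is a series of finite order $m\geq1$. Put $w=x_1^m$ in (B0) and (B1), and $w=(x_1^{p_1}x_2^{p_2})^m$ in (B2). A branch $\{x_i=0\}$ is \emph{strong} at the point if $b_i$ is a unit, and \emph{weak} otherwise. In the latter case $b_i$ is a unit times $w$.

The singular set is a union of smooth curves, given locally by the intersections of two branches. For such a curve $C$, let $k_C+1$ be the multiplicity of the singular scheme along $C$. This is the Milnor number of its transversal type. We call $C$ a \emph{saddle-node curve} if $k_C>0$. The models show that this happens exactly when $C$ is the intersection of a strong branch $\{x_i=0\}$ with a weak branch, and that $k_C$ is then the exponent of $x_i$ in $w$.

\section{Indices of plane foliations}\label{s-plane}

Let $\F$ be a germ at $(\C^2,0)$ with generator $\omega$. Its Baum-Bott index is
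\begin{equation}\label{eq-bb}
\bb=\frac{1}{(2\pi i)^2}\int_{S^3}\beta\wedge d\beta,
\end{equation}
where $\beta$ is any smooth $(1,0)$-form on a punctured neighborhood of the origin with $d\omega=\beta\wedge\omega$; see \cite{Br}.

Fix the minimal reduction $\rho$. A \emph{balanced divisor} $\B$ contains every isolated separatrix, convergent or not, with coefficient one. It also contains separatrices through each dicritical component $C$, with coefficients adding up to $2-\mathrm{val}(C)$, where $\mathrm{val}(C)$ is the number of other components meeting $C$. The total indices $\var$ and $\Delta$ are obtained by evaluating on $\B$, linearly, the variation and the polar excess of a separatrix \cite[\S3]{FM}. We write
\[\delta=\bb-\var,\qquad \eps=\bb-\var-\Delta.\]
All these numbers vanish at regular points. They also vanish when $\omega$ is a unit times an exact form, since then $\bb=0$ and $\F$ is a generalized curve.

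We quote two formulas from \cite[Theorem 5.2 and \S3.5]{FM}:
\begin{equation}\label{eq-FM}
\eps=\sum_{o}\tau_o^2,\qquad \Delta(B)=k_B+\sum_o\nu_o(B)\,\tau_o.
\end{equation}
The sums run over the centers $o$ of $\rho$. The number $\nu_o(B)$ is the multiplicity at $o$ of the transform of the separatrix $B$. If $B$ comes from the weak separatrix of a saddle-node, $k_B$ is the invariant $k$ of that saddle-node; otherwise $k_B=0$. The tangency excess $\tau_o$ is recalled in the proof below. The next lemma restates \eqref{eq-FM}; compare the matrix formulas of \cite{FFM}.

\begin{lemma}\label{lem-plane}
Let $\rho$ be any reduction of $\F$. For each saddle-node $q$ of $\rho^*\F$, let $k_q$ be its invariant $k$ and let $\ell_q$ be the vanishing order of $\rho^*\omega$ along its weak separatrix. For each exceptional curve $C$, let $e_C$ be the sum of the $k_q$ over the saddle-nodes whose weak separatrix lies in $C$. Let $P=\sum r_CC$ be the exceptional divisor with $P\cdot C=-e_C$ for all $C$. Then
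\[\delta=\sum_qk_q(\ell_q+1),\qquad \eps=-P^2=\sum_Cr_Ce_C.\]
\end{lemma}

\begin{proof}
By (F1), a further blow-up replaces $P$ by its total transform and leaves the first sum unchanged. So we may take $\rho$ minimal. Let $E_o$ be the total transform of the curve created at $o$. The $E_o$ are orthogonal and have square $-1$. By definition, $\tau_o$ is the sum of the $e_C$ weighted by the coefficients of $E_o$, that is, $\tau_o=-P\cdot E_o$. Thus $P=\sum\tau_oE_o$. Since $\nu_o(B)=E_o\cdot\tilde B$, where a tilde denotes the strict transform, \eqref{eq-FM} becomes
\[\eps=-P^2,\qquad \Delta=\sum_Bk_B+P\cdot\tilde\B.\]

The normal bundle of $\rho^*\F$ is $N=\Oh(-\sum\ell_CC)$, where $\ell_C$ is the order of $\rho^*\omega$ along $C$. If $C$ is dicritical, then $N\cdot C=2$. If $C$ is invariant, then $N\cdot C$ equals $C^2+e_C$ plus the number of singular points on $C$. Let $L$ be the sum of $\sum\ell_CC$ and of all the invariant exceptional curves. In both cases we get $-L\cdot C=\tilde\B\cdot C+e_C$. Therefore
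\[\sum_Ce_C(\ell_C+1)=-L\cdot P=P\cdot\tilde\B-P^2.\]
Adding $\sum k_B$ to both sides gives the formula for $\delta=\Delta+\eps$.
\end{proof}

In particular $\delta\geq0$ and $\eps\geq0$, with equality for generalized curves and for second type foliations, respectively, and only for them.

\section{Saddle-node cycles}\label{s-cycles}

Throughout this section $\Phi:(\C^2\times\C,0)\to X$ is a germ, in coordinates $(u,t)$, such that $\Phi_0=\Phi(\cdot,0)$ is a test map and the zero set of $\Omega=\Phi^*\omega$ has dimension at most one. Then $\Omega$ generates $\G=\Phi^*\F$.

Blow up the origin. Then apply Theorem \ref{thm-cano} to the divisor formed by the exceptional plane and the strict transform of $\{t=0\}$. We get a map $\pi:Y\to(\C^3,0)$ and a foliation $\tilde\G=\pi^*\G$, which we consider over a sufficiently small ball. Let $S_0$ be the strict transform of $\{t=0\}$; it is not invariant.

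The letters $D,D'$ denote exceptional components of $\pi$. The fiber $Y_0=\pi^{-1}(0)$ is the union of the compact ones. Each of the others is ruled over a disc and is mapped by $\pi$ onto a curve. Let $\ell_D\geq0$ be the order of $\pi^*\Omega$ along $D$. The normal bundle of $\tilde\G$ is
\begin{equation}\label{eq-N}
N=\Oh\Big(-\sum\ell_DD\Big).
\end{equation}
Since the centers are invariant, $\pi^*\Omega$ pulls back to zero on each $D$. Consequently:
\begin{enumerate}[(F3)]
\item If a saddle-node curve meets a non-invariant component $D$ at $q$, then the germ of $\Phi\circ\pi$ at $q$ is a dicritical saddle-node of $\F$. It is tangent if the weak separatrix of $\tilde\G|_D$ at $q$ lies in a compact curve.
\end{enumerate}

Let $D$ be invariant, with local equation $y$. Write a local generator of $\tilde\G$ as $f\,dy+y\eta$. The functions $f|_D$ define a divisor $V_D$ on $D$, and
\begin{equation}\label{eq-V}
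N|_D=\Oh(D)|_D\otimes\Oh_D(V_D).
\end{equation}
Set $W_D=V_D-(V_D)_{\mathrm{red}}$. In the models, $W_D$ is the divisor of $w$ where $D$ is weak, and it is zero where $D$ is strong. So $W_D=\sum k_CC$, summed over the saddle-node curves along which $D$ is weak. For non-invariant $D$ we set $W_D=0$.

\begin{lemma}\label{lem-residue}
Let $C$ be a compact saddle-node curve in an invariant component $D$.
\begin{enumerate}[\rm(a)]
\item If $D$ is weak along $C$, then $W_D\cdot C=0$ on the surface $D$.
\item If $D$ is strong along $C$, then $k_C\,(D\cdot C)=-\sum k_{C'}$. The sum runs over the points of type {\rm(B2)} on $C$, and $C'$ is the other saddle-node curve through the point.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the meromorphic form $\theta=(\eta/f)|_D$. It depends only on $y$, and replacing $y$ by $hy$ subtracts $dh/h$ from it. If $D=\{x_j=0\}$ in a model, then, up to a form without poles,
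\[\theta=\sum_{i\neq j}\frac{b_i}{b_j}\frac{dx_i}{x_i}.\]

In case (a), $w\theta$ is logarithmic. Its residue along $C=\{x_i=0\}$ is $wb_i/b_j$, which is a unit. These residues glue to a nowhere vanishing section of $\Oh_D(W_D)|_C$.

In case (b), the series $\varphi$ in the models vanishes on $D$. So $\theta$ is regular at the points of type (B0) and (B1). At a point of type (B2), with $D=\{x_1=0\}$ say, its polar part is $(p_2/p_1)\,dx_2/x_2$, and $p_2/p_1=k_{C'}/k_C$. The forms $\theta|_C$ define a meromorphic connection on $\Oh(D)|_C$. The residue theorem gives $D\cdot C=-\sum k_{C'}/k_C$, as in the Camacho-Sad formula.
\end{proof}

\begin{lemma}\label{lem-sym}
Suppose that $\F$ has no tangent dicritical saddle-nodes. If $C$ is a compact component of $D\cap D'$, with $D\neq D'$, then $W_D\cdot C=W_{D'}\cdot C$.
\end{lemma}

\begin{proof}
If $D'$ is non-invariant, then $W_D$ does not meet $C$, by (F3), and both sides vanish. So let both components be invariant. Suppose that $C$ is a saddle-node curve, with $D$ weak along it. Then the left side vanishes by Lemma \ref{lem-residue}(a), and the right side vanishes because $D'$ is strong at every point of $C$. If $C$ is not a saddle-node curve, both sides equal the sum of the orders $m$ over the points of type (B1) on $C$.
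\end{proof}

\begin{lemma}\label{lem-R}
Suppose that $\F$ has no tangent dicritical saddle-nodes. There is a $\Q$-divisor $R=\sum r_DD$ such that
\begin{equation}\label{eq-R}
R\cdot C=-W_D\cdot C\quad\text{for every $D$ and every compact curve $C\subset D$.}
\end{equation}
Moreover, let $K$ be an irreducible curve such that $W_D$ is compact whenever $\pi(D)=K$. Then $r_D=0$ whenever $\pi(D)=K$.
\end{lemma}

\begin{proof}
Let $Y_0^{(a)}$ be the disjoint union of the $(a+1)$-fold intersections of compact components. Consider the Mayer-Vietoris spectral sequence
\[E_1^{a,b}=H^b(Y_0^{(a)},\Q)\ \Longrightarrow\ H^{a+b}(Y_0,\Q).\]
By Lemma \ref{lem-sym}, the classes $-[W_D]$, for $D$ compact, define an element of $E_2^{0,2}$. It survives, because $E_1^{2,1}=E_1^{3,0}=0$. So these classes come from $H^2(Y_0,\Q)$, and hence from the cohomology of the preimage of a small ball. By the blow-up formula, the second cohomology of that preimage is spanned by the exceptional components. This gives $R$, with \eqref{eq-R} for compact $D$.

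Let $D$ be non-compact. A curve in its central fiber $D\cap Y_0$ is a component of $D\cap D'$ with $D'$ compact, so \eqref{eq-R} follows from Lemma \ref{lem-sym}. Any other compact curve in $D$ is a general fiber, which is homologous in $D$ to the central one.

Finally, take the preimage $S$ of a small disc transversal to $K$ at a point other than the origin. The divisor $R|_S$ is supported on the exceptional curves of $S$, and by \eqref{eq-R} it is orthogonal to all of them. Their intersection matrix is negative definite, so $R|_S=0$.
\end{proof}

\begin{definition}
For a saddle-node curve $C$, put $a_C=\ell_D+1$ if $C\subset W_D$, and $a_C=1$ if $C$ lies in no $W_D$. The \emph{saddle-node cycles} are
\[\Sigma=\sum_Ca_Ck_C\,C\qquad\text{and}\qquad\Sigma'=\sum_Dr_DW_D.\]
The second is defined when $\F$ has no tangent dicritical saddle-nodes.
\end{definition}

We write $|\Sigma|$ for the support of $\Sigma$. A cycle can be intersected with a divisor whenever their supports meet in a compact set. One uses degrees on the compact curves and local intersection numbers on the others.

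\begin{proposition}\label{prop-orth}
\begin{enumerate}[\rm(a)]
\item Suppose that $\F$ has no dicritical saddle-nodes. If $D\cap|\Sigma|$ is compact, then $\Sigma\cdot D=0$.
\item Suppose that $\F$ has no tangent dicritical saddle-nodes. If $W_{D'}$ is compact for every $D'$ with $\pi(D')=\pi(D)$, then $\Sigma'\cdot D=0$. In particular this holds for every compact $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By (F3), the non-invariant components are disjoint from $|\Sigma|$. So let $D$ be invariant. A saddle-node curve $C'\not\subset D$ can meet $D$ only transversally, and only in two ways: at a point (B2) where $D$ is strong, or at a point (B1) where $D$ is weak.

In the first case, $C'$ and the saddle-node curve $C\subset D$ through the point lie on the same weak branch, so $a_{C'}=a_C$. By Lemma \ref{lem-residue}(b), these points cancel the contribution of the curves along which $D$ is strong. What remains is
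\begin{equation}\label{eq-rest}
\Sigma\cdot D=(\ell_D+1)\,D\cdot W_D+\sum_qm_q(\ell'_q+1).
\end{equation}
Here $q$ runs over the points (B1) where $D$ is weak, and $m_q$ is the order $m$ at $q$. We set $\ell'_q=\ell_{D'}$ if the other weak branch at $q$ is an exceptional component $D'$, and $\ell'_q=0$ otherwise.

By \eqref{eq-N} and \eqref{eq-V}, the divisor
\begin{equation}\label{eq-triv}
(\ell_D+1)D|_D+V_D+\sum_{D'\neq D}\ell_{D'}D'|_D
\end{equation}
is linearly trivial on $D$. We intersect it with the compact curve $W_D$. Among the curves occurring in the last two terms, the components of $W_D$ contribute zero, by Lemma \ref{lem-residue}(a). The curves cut out by non-invariant components miss $W_D$. Every other curve meets $W_D$ only at the points $q$. There it is the intersection of the two weak branches, it has coefficient $1+\ell'_q$ in \eqref{eq-triv}, and it meets $W_D$ with multiplicity $m_q$. Hence the right side of \eqref{eq-rest} is zero.

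(b) If $D\cap D'$ is non-compact, then $\pi(D')=\pi(D)$ is a curve and $r_{D'}=0$, by Lemma \ref{lem-R}. This includes the case where $D'=D$ is non-compact. If $D\cap D'$ is compact, then $W_{D'}\cdot D=W_D\cdot D'$, by Lemma \ref{lem-sym}. Therefore \eqref{eq-R} and Lemma \ref{lem-residue}(a) give
\[\Sigma'\cdot D=R\cdot W_D=-W_D\cdot W_D=0.\qedhere\]
\end{proof}

We now relate the cycles to plane sections.

\begin{lemma}\label{lem-slice}
Let $T$ be one of the following surfaces, and let $S$ be its strict transform:
\begin{enumerate}[\rm(i)]
\item the plane $\{t=0\}$;
\item a plane $\{t=c\}$ with $c\neq0$ small, when $\Phi_0$ is a section;
\item an embedded section of $\G$, transversal to a given curve through the origin at a nearby point other than the origin.
\end{enumerate}
Then $S$ is transversal to the saddle-node curves. Further blow-ups, away from $|\Sigma|$, turn $S\to T$ into a reduction of $\G|_T$ whose saddle-nodes are the points of $S\cap|\Sigma|$. At a point of $S\cap C$ we have $k=k_C$. The weak separatrix there is $S\cap D$ if $C\subset W_D$, and it lies in no exceptional component if $C$ lies in no $W_D$.
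\end{lemma}

\begin{proof}
The surface $S$ is smooth and transversal to the exceptional components, to their double curves and to the singular curves of $\tilde\G$. It meets the latter only at points with $d=2$ that lie on no non-invariant exceptional component. In case (i) this is part of Theorem \ref{thm-cano}. In the other cases it holds because, outside $Y_0$, each of these surfaces and curves is mapped submersively onto a punctured curve, which $T$ either misses or crosses transversally. In particular, $S\to T$ is a composition of point blow-ups.

On a singular curve, $\tilde\G|_S$ is the reduced singularity given by the transversal type. Elsewhere it has a holomorphic first integral. The lemma follows from (F1) and (F2).
\end{proof}

\section{Proof of Theorems \ref{thmI} and \ref{thmII}}\label{s-proof}

In this section $\I$ denotes one of the invariants $\bb$, $\eps$ or $\delta$. When $\I=\eps$ we assume that $\F$ has no tangent dicritical saddle-nodes. When $\I=\delta$ we assume that it has no dicritical saddle-nodes.

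\begin{proposition}\label{prop-cons}
Let $\Phi:(\C^2\times\C,0)\to X$ be a germ such that $\Phi_0$ is a section, and write $\Phi_c=\Phi(\cdot,c)$. For all small $c$,
\[\I(\Phi_0)=\sum_u\I_u(\Phi_c^*\F),\]
where $u$ runs over the zeros of $\Phi_c^*\omega$ near the origin.
\end{proposition}

\begin{proof}
The zero set of $\Omega=\Phi^*\omega$ meets $\{t=0\}$ at most at the origin, so Section \ref{s-cycles} applies.

For $\bb$ the argument is classical (cf.\ \cite{BP}). Outside the zeros of $\Omega$, choose a smooth $(1,0)$-form $\beta$ with $d\Omega=\beta\wedge\Omega$. Then $d\beta\wedge\Omega=0$, so $d\beta\wedge d\beta=0$ and $\beta\wedge d\beta$ is closed. The claim follows from \eqref{eq-bb} and Stokes' theorem.

Let $S_c$ be the strict transform of $\{t=c\}$. We claim that, for all small $c$ including $c=0$,
\begin{equation}\label{eq-slices}
\sum_u\delta_u(\Phi_c^*\F)=\Sigma\cdot S_c,\qquad\sum_u\eps_u(\Phi_c^*\F)=\Sigma'\cdot S_c.
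\end{equation}
At a point $q\in S_c\cap C$, with $C$ a saddle-node curve, a generator of $\tilde\G$ restricts to a form on $S_c$ with an isolated zero. So the number $\ell_q+1$ of Lemma \ref{lem-plane} equals $a_C$. The first equality now follows from Lemmas \ref{lem-plane} and \ref{lem-slice}.

For the second, note that $\G$ is regular on $\{t=0\}\setminus\{0\}$. By (F2), no saddle-node lies over a regular point. Hence, if $\pi(D)$ is a curve in $\{t=0\}$, the set $D\cap|\Sigma|$ is compact, and $r_D=0$ by Lemma \ref{lem-R}. It follows that $R|_{S_c}$ is supported on compact curves. If $C$ is a compact component of $S_c\cap D$, then $R\cdot C=-W_D\cdot C=-e_C$. So $R|_{S_c}$ pulls back to the divisor $P$ of Lemma \ref{lem-plane}, and $\sum r_Ce_C=\Sigma'\cdot S_c$. This proves \eqref{eq-slices}.

The divisor of $t\circ\pi$ is $S_0+\sum n_DD$, where each $D$ that occurs is compact or lies over a curve in $\{t=0\}$. By Proposition \ref{prop-orth}, these components have zero intersection with the relevant cycle. Finally, the intersection of either cycle with the divisor of $t\circ\pi-c$ does not depend on $c$. Indeed, compact curves contribute zero, and a non-compact curve contributes the local degree of $t\circ\pi$ on it. Thus the numbers in \eqref{eq-slices} are independent of $c$.
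\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}]
Since $\var=\bb-\delta$, $\var+\Delta=\bb-\eps$ and $\Delta=\delta-\eps$, it is enough to treat $\I=\bb,\eps,\delta$. If a section is centered at a regular point of $\F$, the pulled back form is a unit times an exact form, so $\I$ vanishes on it.

Let $Z^\circ$ be the set of points of $Z$ at which $\sing(\F)$ is smooth. It is connected. By Lemma \ref{lem-generic}(a), there is a section transversal to $Z$ at each of its points. Consider a holomorphic one-parameter family of such sections. Near the origin, only the origin is sent to $\sing(\F)$. So Proposition \ref{prop-cons} shows that $\I$ is locally constant in the family.

Work in a chart in which $Z$ is linear. Two transversal sections $\sigma_0,\sigma_1$ at the same point are joined by the family $(1-t)\sigma_0+t\sigma_1$. Its members are transversal sections for all $t$ outside a discrete subset of $\C$, so $\I(\sigma_0)=\I(\sigma_1)$. Small translations along $Z$ show that this value is locally constant on $Z^\circ$. Thus $\I_Z$ is well defined.

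Now let $\sigma$ be any section, centered at a singular point. The map
\[(\C^2,0)\times\sing(\F)\to\C^n,\qquad(u,z)\mapsto z-\sigma(u),\]
is finite near the center, and its degree on $(\C^2,0)\times Z$ is $(\sigma\cdot Z)$. So, for a generic vector $v$ and small $c\neq0$, the map $\sigma+cv$ meets $\sing(\F)$ only transversally, at $(\sigma\cdot Z)$ points of each $Z^\circ$. The formula follows from Proposition \ref{prop-cons} applied to $\Phi(u,t)=\sigma(u)+tv$.
\end{proof}

It remains to pass from sections to arbitrary test maps.

\begin{proposition}\label{prop-detect}
\begin{enumerate}[\rm(a)]
\item If $\F$ has no tangent dicritical saddle-nodes and $\eps_Z=0$ for all $Z$, then $\F$ is of second type.
\item If $\F$ has no dicritical saddle-nodes and $\delta_Z=0$ for all $Z$, then $\F$ is complex hyperbolic.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thmII}, all sections of $\F$ are of second type in case (a), and all are generalized curves in case (b). Let $\psi$ be a test map. Choose $\Phi$ as in Lemma \ref{lem-generic}(b), and use the notation of Section \ref{s-cycles}. Since $\pi$ is a composition of blow-ups, there is a divisor $A=\sum m_DD$, with all $m_D>0$, such that $A\cdot C<0$ for every compact curve $C$.

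Suppose that $C$ is a non-compact saddle-node curve. Take a section $\gamma$ of $\G$ transversal to $\pi(C)$, as in Lemma \ref{lem-slice}(iii). Then $\Phi\circ\gamma$ is a section of $\F$, and its reduction contains a saddle-node. If $C\subset W_D$, the weak separatrix of that saddle-node is a fiber of $D$, hence an exceptional curve. We conclude that every $W_D$ is compact in case (a), and that $\Sigma$ is compact in case (b).

(b) By Proposition \ref{prop-orth}(a), $\Sigma\cdot A=0$. As $\Sigma$ is effective and compact, $\Sigma=0$. By Lemma \ref{lem-slice}(i), $\psi^*\F$ is a generalized curve.

(a) By Lemma \ref{lem-R}, $R$ is supported on the compact components. We check that it is effective, as in the usual negativity lemma. Otherwise there is $c>0$ such that $R+cA$ is effective and has coefficient zero on some component $D$, necessarily compact. Let $C\subset D$ be a general very ample curve. Then $(R+cA)\cdot C\geq0$, whereas $R\cdot C=-W_D\cdot C\leq0$ and $A\cdot C<0$. This is a contradiction.

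Thus $\Sigma'$ is effective and compact. Proposition \ref{prop-orth}(b) gives $\Sigma'\cdot A=0$, so $\Sigma'=0$. Suppose that $W_D\neq0$ for a compact $D$. A general very ample curve $C\subset D$ then has $R\cdot C<0$. This forces $r_D>0$, contrary to $\Sigma'=0$. Hence $W_D=0$ for all compact $D$. The exceptional curves of $S_0\to\{t=0\}$ lie in compact components, so Lemma \ref{lem-slice}(i) shows that $\psi^*\F$ is of second type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
The ``only if'' statements follow from the definitions, the plane theorem and Lemma \ref{lem-vacuous}. For the converses, choose a representative on which the hypothesis holds and all the components $Z$ pass through $p$. In case (a), Theorem \ref{thmII} gives
\[0=\eps(\sigma)=\sum_Z(\sigma\cdot Z)\,\eps_Z,\]
with $(\sigma\cdot Z)>0$ and $\eps_Z\geq0$. So all the $\eps_Z$ vanish, and Proposition \ref{prop-detect}(a) applies. Case (b) is the same, with $\delta$ in place of $\eps$.
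\end{proof}

\section{Foliations on compact K\"ahler manifolds}\label{s-global}

On a compact manifold, the Baum-Bott formula reads $c_1(N_\F)^2=\sum_Z\bb_Z\,[Z]$; see \cite{BB,BP}. Our local results turn it into a global criterion.

\begin{corollary}
Let $\F$ be a foliation without dicritical saddle-nodes on a compact K\"ahler manifold. The two cohomology classes
\[c_1(N_\F)^2-\sum_Z(\var_Z+\Delta_Z)[Z]\qquad\text{and}\qquad c_1(N_\F)^2-\sum_Z\var_Z\,[Z]\]
are represented by effective cycles. The first vanishes if and only if $\F$ is of second type. The second vanishes if and only if $\F$ is complex hyperbolic.
\end{corollary}

\begin{proof}
The classes are those of $\sum\eps_ZZ$ and $\sum\delta_ZZ$. A non-zero effective cycle has non-zero class on a compact K\"ahler manifold, so it suffices to apply Proposition \ref{prop-detect}.
\end{proof}

For instance, such a foliation of degree $e$ on $\Pj^n$ satisfies $\sum\deg(Z)\var_Z\leq(e+2)^2$, with equality exactly when it is complex hyperbolic.

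\section{Examples}\label{s-examples}

\begin{example}
Let $\F$ be the cone in $\C^3$ over a foliation of $\Pj^2$ that has a saddle-node. Let $\sigma$ be an embedded section through the origin whose tangent plane corresponds to a line avoiding the singular points. After one blow-up, $\sigma^*\F$ has local holomorphic first integrals everywhere, so $\delta(\sigma)=0$. However, $\F$ is not complex hyperbolic. Thus one section is not enough in the presence of dicritical saddle-nodes.
\end{example}

In this example the saddle-node is still visible along a singular curve. To hide it completely, we use the suspension of a Hilbert modular foliation. This suspension appears, for another purpose, in \cite{CLLPT}.

\begin{proof}[Proof of Theorem \ref{thmIII}]
Let $\Oh$ be the ring of integers of $\Q(\sqrt5)$. The group $G=\mathrm{PSL}_2(\Oh)$ acts properly discontinuously on the product $\mathbb H^2$ of two half-planes, with coordinates $(z_1,z_2)$, through the two real embeddings of $\Oh$. We use the following results of Hirzebruch \cite{Hi}. Adding one point, the cusp, to $\mathbb H^2/G$ gives a normal projective surface $\bar M$, and this surface is rational. The cusp is resolved by a cycle $\Gamma$ of rational curves; let $M$ be the resulting surface. The cycle is covered by finitely many charts $(v_1,v_2)$ in which $\Gamma=\{v_1v_2=0\}$ and $z_1,z_2$ are independent linear combinations of $\log v_1,\log v_2$. Moreover,
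\[z_1=\alpha_1\log v_1+\alpha_2\log v_2,\qquad\alpha_1\alpha_2\neq0.\]

\smallskip\noindent\emph{Step 1: a Riccati foliation.}
Let $G$ act on $\zeta\in\Pj^1$ as it acts on $z_1$. The foliation $d\zeta=0$ on $\mathbb H^2\times\Pj^1$ is invariant. Choose generators $s_1,s_2$ of the function field of $\bar M$, numbered so that $\mu=\partial s_1/\partial z_1\not\equiv0$. Put
\[x=\frac1{\zeta-z_1},\qquad\vartheta=\frac1{2\mu}\frac{\partial\mu}{\partial z_1}.\]
Under $z_1\mapsto(az_1+b)/(cz_1+d)$, with $ad-bc=1$ and $j=cz_1+d$, these functions become
\[\mu\mapsto j^2\mu,\qquad\vartheta\mapsto j^2\vartheta+cj,\qquad x\mapsto j^2x+cj.\]
So $\xi=(x-\vartheta)/\mu$ is $G$-invariant. The equation $d\zeta=0$ reads $dx=x^2dz_1$. In terms of $\xi$ it takes the form
\[d\xi=\eta_0+\eta_1\xi+\eta_2\xi^2,\]
where the $\eta_i$ are $G$-invariant meromorphic $1$-forms on $\mathbb H^2$. They extend meromorphically across the cusp, so they are rational. We have thus obtained a foliation with rational coefficients in $(s_1,s_2,\xi)$. In a chart along $\Gamma$, the functions $\mu$ and $\vartheta$ are meromorphic, and the foliation is given by
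\begin{equation}\label{eq-cusp}
d\zeta=\alpha_1\frac{dv_1}{v_1}+\alpha_2\frac{dv_2}{v_2}+d\Big(\frac1x\Big),\qquad x=\vartheta+\mu\xi.
\end{equation}

\smallskip\noindent\emph{Step 2: contracting the saddle-nodes.}
Set $s_0=1$. The zeros and poles of $\mu,\vartheta,s_1,s_2$ project to algebraic curves in $\bar M$. Take a non-zero rational function on $\bar M$ that is regular at the cusp and vanishes at the cusp and on these curves. If $g$ is a high power of it, then in every chart along $\Gamma$
\begin{equation}\label{eq-f}
f_i:=g\,\xi\,s_i=A_i\,x+B_i\qquad(i=0,1,2),
\end{equation}
where $A_i$ and $B_i$ are holomorphic in $(v_1,v_2)$ and vanish on $\Gamma$. The functions
\[X_1=f_0,\qquad X_2=f_0f_1,\qquad X_3=f_0f_2\]
generate the field $\C(s_1,s_2,\xi)$. Let $\F$ be the foliation of Step 1, written in the coordinates $(X_1,X_2,X_3)$ of $\C^3$. Choose an algebraic surface $Q\supset\{X_1=0\}$ outside of which the birational map $\C^3\dashrightarrow M\times\C$ is an open embedding. We also require its image to avoid the points over $\Gamma$, over the images of the fixed points of $G$, and over the curves just mentioned.

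\smallskip\noindent\emph{Step 3: test maps not contained in $Q$.}
Let $\psi$ be such a map, and suppose that $\psi^*\F$ is not a generalized curve. By (F1), after enough blow-ups of the source there is a saddle-node $q$ at which the induced map $\beta$ to $M$ is holomorphic.

Suppose that $\beta(q)\notin\Gamma$. Take a non-constant rational function of $\zeta$ that is invariant under the finite stabilizer of a point of $\mathbb H^2$ over $\beta(q)$. It yields a meromorphic first integral at $q$, contrary to (F2). So $\beta(q)\in\Gamma$. After more blow-ups, $x$ is a holomorphic map to $\Pj^1$ at $q$. If $x(q)\neq0$, then \eqref{eq-cusp} again contradicts (F2). Hence $x(q)=0$, and by \eqref{eq-f} the $f_i$ are holomorphic and vanish at $q$. This has two consequences: $\psi(0)=0$, and the quotients $X_2/X_1$ and $X_3/X_1$ vanish at $q$.

The second consequence is impossible on a smooth surface through the origin transversal to the $X_1$-axis, because $|X_1|\leq\mathrm{const}\cdot(|X_2|+|X_3|)$ on it. So every section through the origin that is an embedding, is transversal to this axis and is not contained in $Q$ gives a generalized curve.

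\smallskip\noindent\emph{Step 4: $\F$ is complex hyperbolic off the origin.}
Let $\psi$ be a test map centered at $p$ such that $\psi^*\F$ is not a generalized curve. Choose $\Phi$ as in Lemma \ref{lem-generic}(b), with image not contained in $Q$. By Lemma \ref{lem-slice}(i), which needs no hypothesis on $\F$, the foliation $\tilde\G$ is a cylinder over a saddle-node at some point of $Y_0$. The restriction of $\Phi\circ\pi$ to a generic transversal disc through that point is a test map centered at $p$. It is not contained in $Q$ and it defines a saddle-node. By Step 3, $p=0$.

\smallskip\noindent\emph{Step 5: $\F$ is not of second type.}
In a chart meeting $\{v_1=0\}$, fix a generic value of $v_2$. In \eqref{eq-f}, substitute $v_1=a$ and $x=b/a$. Since the $A_i$ and $B_i$ vanish on $\{v_1=0\}$, the $f_i$ become holomorphic functions of $(a,b)$ vanishing at the origin. They define a map $\psi:(\C^2,0)\to(\C^3,0)$ not contained in $Q$. By \eqref{eq-cusp}, $\psi^*\F$ is given by
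\[\alpha_1\frac{da}{a}+d\Big(\frac ab\Big)=0.\]
In the chart $(a,x)$ of the blow-up of the origin, this is $\alpha_1x^2da-a\,dx=0$. It is a saddle-node whose weak separatrix is the exceptional curve $\{a=0\}$. Therefore $\psi^*\F$ is not of second type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.~Baum and R.~Bott.
Singularities of holomorphic foliations.
{\em J. Differential Geom.}, 7:279--342, 1972.

\bibitem{Br} M.~Brunella.
Some remarks on indices of holomorphic vector fields.
{\em Publ. Mat.}, 41:527--544, 1997.

\bibitem{BP} M.~Brunella and C.~Perrone.
Exceptional singularities of codimension one holomorphic foliations.
{\em Publ. Mat.}, 55:295--312, 2011.

\bibitem{CLS} C.~Camacho, A.~Lins~Neto, and P.~Sad.
Topological invariants and equidesingularization for holomorphic vector fields.
{\em J. Differential Geom.}, 20:143--174, 1984.

\bibitem{Ca} F.~Cano.
Reduction of the singularities of codimension one singular foliations in dimension three.
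{\em Ann. of Math. (2)}, 160:907--1011, 2004.

\bibitem{CC} F.~Cano and N.~Corral.
Logarithmic models for non-dicritical foliations.
arXiv:2005.11351.

\bibitem{CMR} F.~Cano, J.-F.~Mattei, and M.~Ravara-Vago.
Invariant hypersurfaces and nodal components of foliations.
arXiv:1908.08324.

\bibitem{CRS} F.~Cano, M.~Ravara-Vago, and M.~Soares.
Local Brunella's alternative I. RICH foliations.
arXiv:1309.6421.

\bibitem{CL} V.~Cavalier and D.~Lehmann.
Localisation des r\'esidus de Baum-Bott, courbes g\'en\'eralis\'ees et $K$-th\'eorie.
{\em Comment. Math. Helv.}, 76:665--683, 2001.

\bibitem{CLLPT} D.~Cerveau, A.~Lins~Neto, F.~Loray, J.~V.~Pereira, and F.~Touzet.
Complex codimension one singular foliations and Godbillon-Vey sequences.
{\em Mosc. Math. J.}, 7:21--54, 2007.

\bibitem{CS} M.~Corr\^ea and J.~Seade.
The Baum-Bott rationality conjecture.
arXiv:2612.39149.

\bibitem{CM} G.~Cuzzuol and R.~Mol.
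Second type foliations of codimension one.
arXiv:1708.00708.

\bibitem{FFMR} M.~Falla Luza, A.~Fern\'andez-P\'erez, D.~Mar\'in, and R.~Rosas.
Indices of holomorphic foliations and the bifurcation conjecture.
arXiv:2508.10708.

\bibitem{FFM} M.~Falla Luza, P.~Fern\'andez-S\'anchez, and D.~Mar\'in.
Formulae for indices of holomorphic foliations via reduction of singularities.
arXiv:2604.08464.

\bibitem{FM} A.~Fern\'andez-P\'erez and R.~Mol.
Residue-type indices and holomorphic foliations.
arXiv:1703.01119.

\bibitem{FSM} P.~Fern\'andez-S\'anchez and J.~Mozo-Fern\'andez.
On generalized surfaces in $(\C^3,0)$.
{\em Ast\'erisque}, 323:261--268, 2009.

\bibitem{Ge} Y.~Genzmer.
Rigidity for dicritical germ of foliation in $\C^2$.
{\em Int. Math. Res. Not. IMRN}, Art. ID rnm072, 2007.

\bibitem{GM} Y.~Genzmer and R.~Mol.
The Poincar\'e problem in the dicritical case.
arXiv:1608.07217.

\bibitem{Hi} F.~Hirzebruch.
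Hilbert modular surfaces.
{\em Enseign. Math. (2)}, 19:183--281, 1973.

\bibitem{MM} J.-F.~Mattei and R.~Moussu.
Holonomie et int\'egrales premi\`eres.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 13:469--523, 1980.

\bibitem{MS} J.-F.~Mattei and E.~Salem.
Modules formels locaux de feuilletages holomorphes.
arXiv:math/0402256.

\end{thebibliography}
\end{document}
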